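\documentclass[11pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb R}

\begin{document}

\title[Extremal solutions in dimension $4$]{An elementary proof that extremal solutions are bounded in dimension $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Villegas: if $f$ is $C^1$, positive, nondecreasing, convex and superlinear, then the extremal solution $u^\ast$ of the Dirichlet problem for $-\Delta u=\lambda f(u)$ is bounded in every smooth bounded domain $\Omega\subset\real^4$. The proof uses one test function in the stability inequality, the maximum principle, and a sum over the levels at which $f$ doubles.

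It yields the estimate $\Vert u^\ast\Vert_{L^\infty}\leq C\left(1+(\lambda^\ast)^2\vert\Omega\vert\right)$, with $C$ depending only on $f$. As a consequence, the theorem holds with no regularity assumption on $\partial\Omega$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\real^N$ be a smooth bounded domain and let $\lambda>0$. We study the problem
$$
\left\{
\begin{array}{ll}
-\Delta u=\lambda f(u)\qquad & \mbox{in } \Omega,\\
u\geq 0 & \mbox{in } \Omega,\\
u=0 & \mbox{on } \partial\Omega,
\end{array}
\right. \eqno{(P_\lambda)}
$$
under the hypotheses
\begin{equation}\label{hyp}
\begin{gathered}
f\in C^1([0,\infty)) \mbox{ is nondecreasing and convex,}\\
f(0)>0,\qquad f(t)/t\to\infty \ \mbox{ as } t\to\infty.
\end{gathered}
\end{equation}

We take for granted the standard facts behind the definition of the extremal solution (see \cite{BV} and \cite[Chapter 3]{Dup}). There is $\lambda^\ast\in(0,\infty)$ such that $(P_\lambda)$ has no classical solution for $\lambda>\lambda^\ast$, and has a smallest one, the minimal solution $u_\lambda\in C^2(\overline\Omega)$, for $\lambda<\lambda^\ast$. The functions $u_\lambda$ increase with $\lambda$, and the extremal solution is their pointwise limit $u^\ast$ as $\lambda\uparrow\lambda^\ast$.

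For $f(t)=e^t$, the function $u^\ast$ is bounded if $N\leq 9$ \cite{CR}, and it is unbounded in a ball if $N\geq 10$ \cite{JL}. The case of a general $f$ satisfying (\ref{hyp}) was proposed by Brezis and V\'azquez \cite{BV}. Nedev \cite{Ne} proved boundedness for $N\leq 3$, and Cabr\'e \cite{C10} for $N=4$ and $\Omega$ convex, without assuming $f$ convex. Villegas \cite{Vi} then treated all smooth bounded domains of $\real^4$. His proof combines an integral estimate of Nedev, the $W^{2,2}$ theory, an approximation of $f$ by polynomials, and the main estimate of \cite{C10}. The latter rests on the geometric stability inequality of Sternberg and Zumbrun and on the Michael--Simon and Allard Sobolev inequality on the level sets of the solution. The whole argument is presented in \cite[Section 4]{C17}.

Later, Cabr\'e \cite{C19} gave another proof of his interior bound, based on a Hardy inequality on the level sets. Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} reached the optimal range $N\leq 9$ by means of interior and boundary H\"older estimates for stable solutions. Their proof was made quantitative in \cite{C22}, and Erneta \cite{Er} extended the result from $C^3$ to $C^{1,1}$ domains. See \cite{C26} for a recent survey. All these approaches to dimension $4$ test the stability inequality with functions built from $\nabla u$.

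Here we show that Nedev's estimate and the maximum principle already suffice when $N=4$. We need neither the geometry of level sets, nor boundary estimates, nor a regularization of $f$. The result is the theorem of Villegas, with an explicit dependence on the domain.

\begin{theorem}\label{main}
Assume (\ref{hyp}), and let $\Omega$ be a smooth bounded domain of $\real^4$. Then $u^\ast\in L^\infty(\Omega)$. More precisely,
\begin{equation}\label{bound}
\Vert u^\ast\Vert_{L^\infty(\Omega)}\leq 2\tau+M(\lambda^\ast)^2\vert\Omega\vert,
\end{equation}
where $\tau$ is defined by $f(\tau)=4f(0)$ and $M$ depends only on $f$.
\end{theorem}

The paper \cite{Vi} also has a theorem in higher dimensions. It is not used in the proof of Theorem \ref{main}. We include it for completeness, with a condensed version of Villegas' own argument.

\begin{theorem}[\cite{Vi}]\label{high}
Assume (\ref{hyp}), and let $\Omega$ be a smooth bounded domain of $\real^N$, $N\geq 5$. Then $f(u^\ast)\in L^{\frac{N}{N-2}}(\Omega)$ and $u^\ast\in W^{2,\frac{N}{N-2}}(\Omega)\subset L^{\frac{N}{N-4}}(\Omega)$. If $N=6$, then also $u^\ast\in H_0^1(\Omega)$.
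\end{theorem}

Two classical properties of $u_\lambda$, $0<\lambda<\lambda^\ast$, enter the proofs (see again \cite[Chapter 3]{Dup}). The first is its construction by monotone iteration. If
\begin{equation}\label{iter}
v_0=0,\qquad -\Delta v_{j+1}=\lambda f(v_j)\ \mbox{ in }\Omega,\qquad v_{j+1}=0\ \mbox{ on }\partial\Omega,
\end{equation}
then $v_j\uparrow u_\lambda$. Indeed, $0\leq v_j\leq v_{j+1}\leq u_\lambda$ by the maximum principle, and the limit is a bounded, hence classical, solution lying below the minimal one. The second property is semistability:
\begin{equation}\label{stab}
\lambda\int_\Omega f'(u_\lambda)\,\xi^2\leq\int_\Omega\vert\nabla\xi\vert^2\qquad\mbox{for all }\xi\in H_0^1(\Omega).
\end{equation}

We use (\ref{stab}) only once, in the next lemma. The estimate and the test functions in its proof are due to Nedev \cite{Ne}.

\begin{lemma}\label{nedev}
Assume (\ref{hyp}), and let $\Omega$ be a smooth bounded domain of $\real^N$, $N\geq 1$. There is a constant $M>0$, depending only on $f$, such that
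$$
\int_\Omega f(u_\lambda)f'(u_\lambda)\leq M\vert\Omega\vert\qquad\mbox{for all }\lambda\in(0,\lambda^\ast).
$$
\end{lemma}

\begin{proof}
Write $u=u_\lambda$, $a=f(0)$ and $g(t)=\int_0^t f'(s)^2\,ds$. The functions $f(u)-a$ and $g(u)$ belong to $C^1(\overline\Omega)$ and vanish on $\partial\Omega$. Testing (\ref{stab}) with the first and the equation with the second, we get
$$
\lambda\int_\Omega f'(u)(f(u)-a)^2\leq\int_\Omega f'(u)^2\vert\nabla u\vert^2=\lambda\int_\Omega f(u)g(u).
$$
Thus $\int_\Omega h(u)\leq 0$, where $h=(f-a)^2f'-fg$.

Choose $T$ with $f(T)=3a$. For $t\geq T$, the monotonicity of $f'$ gives $g(t)\leq g(T)+f'(t)(f(t)-3a)$, and therefore
$$
h(t)\geq f(t)\left(af'(t)-g(T)\right).
$$
Since $f'(t)\geq (f(t)-a)/t\to\infty$, we have $h\geq\frac a2 ff'$ for large $t$. By continuity, $ff'\leq \frac2a h+M$ on $[0,\infty)$ for some $M=M(f)>0$. Evaluating at $u$ and integrating over $\Omega$ finishes the proof.
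\end{proof}

Theorem \ref{main} is proved in Section \ref{s4} and Theorem \ref{high} in Section \ref{s5}. In Section \ref{rough} we remove the smoothness of $\Omega$ from Theorem \ref{main}.

\section{The case $N=4$}\label{s4}

Throughout this section $f$ satisfies (\ref{hyp}), $\Omega\subset\real^4$ is a smooth bounded domain, and $u=u_\lambda$ with $0<\lambda<\lambda^\ast$.

We first show that $u$ cannot climb from a level $t$ to a level $s$ unless the set $\{u>t\}$ is large enough. The barrier is a Newtonian potential, and its bound in terms of volume is classical (compare \cite[Lemma 7.12]{GT}).

\begin{lemma}\label{level}
If $0<t<s\leq\Vert u\Vert_{L^\infty(\Omega)}$, then
$$
s-t\leq\frac{\lambda}{4}\,f(s)\,\vert\{u>t\}\vert^{1/2}.
$$
\end{lemma}

\begin{proof}
The set $E=\{u>t\}$ is open and nonempty, and $u=t$ on $\partial E$. Its Newtonian potential
$$
w(x)=\frac{1}{4\pi^2}\int_E\frac{dy}{\vert x-y\vert^2}
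$$
is continuous and nonnegative in $\real^4$, and $-\Delta w=1$ in $E$. Splitting the integral at $\vert x-y\vert=R$, with $R^2=\vert E\vert^{1/2}/\pi$, we find
$$
w\leq\frac{R^2}{4}+\frac{\vert E\vert}{4\pi^2R^2}=\frac{\vert E\vert^{1/2}}{2\pi}\leq\frac{\vert E\vert^{1/2}}{4}.
$$

Put $b=t+\frac\lambda4 f(s)\vert E\vert^{1/2}$ and suppose, by contradiction, that $b<s$. We claim that the iterates (\ref{iter}) satisfy $v_j\leq b$ in $\Omega$. This is clear for $j=0$. If it holds for $j$, then $f(v_j)\leq f(s)$, so that
$$
v_{j+1}-t-\lambda f(s)w
$$
is subharmonic in $E$. This function is nonpositive on $\partial E$, where $v_{j+1}\leq u=t$. Hence $v_{j+1}\leq t+\lambda f(s)w\leq b$ in $E$. In $\Omega\setminus E$ we have $v_{j+1}\leq u\leq t\leq b$, and the claim is proved. Letting $j\to\infty$ gives $\Vert u\Vert_{L^\infty(\Omega)}\leq b<s$, contrary to the hypothesis.
\end{proof}

We now add up these inequalities over a sequence of levels, as in the method of De Giorgi and Stampacchia. The levels are those at which $f$ doubles.

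\begin{proposition}\label{key}
Let $\tau$ be defined by $f(\tau)=4f(0)$. Then
$$
\Vert u\Vert_{L^\infty(\Omega)}\leq 2\tau+\lambda^2\int_\Omega f(u)f'(u).
$$
\end{proposition}

\begin{proof}
Let $m=\Vert u\Vert_{L^\infty(\Omega)}$. We may assume $m>\tau$, so there is an integer $n\geq 2$ with $f(0)\leq 2^{-n}f(m)<2f(0)$. Choose levels
$$
0\leq t_0<t_1<\dots<t_n=m\qquad\mbox{with}\qquad f(t_k)=2^{k-n}f(m),
$$
and set $d_k=t_{k+1}-t_k$. Note that $t_1<\tau$, because $f(t_1)<4f(0)$.

Let $1\leq k\leq n-1$. Lemma \ref{level}, with $t=t_k$ and $s=t_{k+1}$, gives
$$
d_k^2\leq\frac{\lambda^2}{4}f(t_k)^2\,\vert\{u>t_k\}\vert,
$$
and the convexity of $f$ gives
$$
f(t_k)=2\left(f(t_k)-f(t_{k-1})\right)\leq 2d_{k-1}f'(t_k).
$$
Combining these with $(d_k-d_{k-1})^2\geq0$, we obtain
\begin{equation}\label{step}
2d_k-d_{k-1}\leq\frac{d_k^2}{d_{k-1}}\leq\frac{\lambda^2}{2}f(t_k)f'(t_k)\,\vert\{u>t_k\}\vert .
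\end{equation}

We sum (\ref{step}) over $k=1,\dots,n-1$. On the left,
$$
\sum_{k=1}^{n-1}(2d_k-d_{k-1})=2(m-t_1)-(t_{n-1}-t_0)\geq m-2\tau.
$$
On the right, since $f$ and $f'$ are nondecreasing and the numbers $f(t_k)$ form a geometric progression of ratio $2$,
\begin{align*}
\sum_{k=1}^{n-1}f(t_k)f'(t_k)\,\vert\{u>t_k\}\vert
&\leq\int_\Omega f'(u(x))\sum_{k:\ t_k<u(x)}f(t_k)\,dx\\
&\leq 2\int_\Omega f(u)f'(u).
\end{align*}
Therefore $m-2\tau\leq\lambda^2\int_\Omega f(u)f'(u)$.
\end{proof}

\begin{remark}
Nedev deduces from Lemma \ref{nedev} that $f(u_\lambda)$ is bounded in $L^p$ for $p<N/(N-2)$. For $N=4$ this means $p<2$, whereas the linear theory needs $p>2$ to bound $u_\lambda$. Proposition \ref{key} does not pass through an $L^p$ norm of $f(u)$. It keeps the factor $f'(u)$, which controls how quickly $f$ can double.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{key} and Lemma \ref{nedev},
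\begin{equation}\label{boundl}
\Vert u_\lambda\Vert_{L^\infty(\Omega)}\leq 2\tau+M\lambda^2\vert\Omega\vert\qquad\mbox{for all }\lambda\in(0,\lambda^\ast).
\end{equation}
Letting $\lambda\uparrow\lambda^\ast$ gives (\ref{bound}).
\end{proof}

\section{The case $N\geq 5$}\label{s5}

\begin{proof}[Proof of Theorem \ref{high}]
We follow \cite[Section 3]{Vi}. Let $p=N/(N-2)$ and $q=N/(N-4)$, so that
$$
\frac1p=\frac12+\frac1{2q},\qquad \frac1q=\frac1p-\frac2N.
$$
Convexity gives $0\leq f(t)-f(0)\leq tf'(t)$, and hence $(f(t)-f(0))^2\leq tf(t)f'(t)$. By H\"older's inequality and Lemma \ref{nedev},
$$
\Vert f(u_\lambda)\Vert_{L^p}\leq f(0)\vert\Omega\vert^{1/p}+\left(M\vert\Omega\vert\right)^{1/2}\Vert u_\lambda\Vert_{L^q}^{1/2}.
$$
The Sobolev embedding and the $W^{2,p}$ estimate for the Dirichlet problem \cite[Lemma 9.17]{GT} give constants $C_1,C_2$, depending only on $\Omega$, with
$$
\Vert u_\lambda\Vert_{L^q}\leq C_1\Vert u_\lambda\Vert_{W^{2,p}}\leq C_2\lambda^\ast\Vert f(u_\lambda)\Vert_{L^p}.
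$$
Together, these inequalities bound $\Vert f(u_\lambda)\Vert_{L^p}$ and $\Vert u_\lambda\Vert_{W^{2,p}}$ independently of $\lambda$. Monotone convergence and weak compactness yield $f(u^\ast)\in L^p(\Omega)$ and $u^\ast\in W^{2,p}(\Omega)\subset L^q(\Omega)$. If $N=6$, then $W^{2,p}(\Omega)\subset H^1(\Omega)$, so the $u_\lambda$ are bounded in $H_0^1(\Omega)$ and $u^\ast\in H_0^1(\Omega)$.
\end{proof}

\section{An extension to nonsmooth domains}\label{rough}

Estimate (\ref{boundl}) involves the domain only through its volume, so it survives an exhaustion. In an arbitrary bounded domain $\Omega$, a \emph{bounded solution} of $(P_\lambda)$ will mean a nonnegative function in $H_0^1(\Omega)\cap L^\infty(\Omega)$ that satisfies the equation weakly. We denote by $\lambda^\ast$ the supremum of the parameters for which one exists.

\begin{corollary}
Assume (\ref{hyp}), and let $\Omega$ be any bounded domain of $\real^4$. Then $0<\lambda^\ast<\infty$, and $(P_\lambda)$ has a smallest bounded solution $u_\lambda$ for each $\lambda\in(0,\lambda^\ast)$. As $\lambda\uparrow\lambda^\ast$, the functions $u_\lambda$ increase to a bounded solution $u^\ast$ of $(P_{\lambda^\ast})$, which satisfies (\ref{bound}).
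\end{corollary}

\begin{proof}
Take smooth domains $\Omega_i$ increasing to $\Omega$, with $\overline{\Omega_i}\subset\Omega$. Let $\mu>0$ be such that $-\Delta U=\mu f(U)$ has a nonnegative solution $U\in C^2(\Omega)$, with no boundary condition. This is the case for small $\mu$, as one sees by solving the problem in a ball containing $\Omega$. By interior regularity, it is also the case whenever $(P_\mu)$ has a bounded solution. Since $U$ is a supersolution in $\Omega_i$, the iteration (\ref{iter}) shows that $\mu\leq\lambda^\ast(\Omega_i)$ for every $i$. In particular, $\lambda^\ast<\infty$.

Fix $\lambda\in(0,\mu)$, and let $z_i$ be the minimal solution of $(P_\lambda)$ in $\Omega_i$, extended by zero. By (\ref{iter}) and the maximum principle, $z_i\leq z_{i+1}$, and $z_i$ lies below every bounded solution of $(P_\nu)$ in $\Omega$ with $\nu\geq\lambda$. By (\ref{boundl}), $z_i\leq 2\tau+M\lambda^2\vert\Omega\vert$. The identity $\int_\Omega\vert\nabla z_i\vert^2=\lambda\int_\Omega z_if(z_i)$ then bounds $z_i$ in $H_0^1(\Omega)$. Hence $z_i$ converges, pointwise and weakly in $H_0^1(\Omega)$, to a bounded solution $u_\lambda$ satisfying (\ref{boundl}).

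It follows that $\lambda^\ast>0$ and that $u_\lambda$ is defined for all $\lambda\in(0,\lambda^\ast)$. By the comparison above, $u_\lambda$ is the smallest bounded solution and is nondecreasing in $\lambda$. The same $L^\infty$ and $H_0^1$ bounds allow us to pass to the limit as $\lambda\uparrow\lambda^\ast$.
\end{proof}

\end{document}
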